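# A short proof of the Kustin–Polini–Ulrich theorem on Rees algebras of height three Gorenstein ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin, Polini and Ulrich found the equations of the Rees algebra and the special fiber ring of a linearly presented height three Gorenstein ideal satisfying $G_d$. Their proof rests on a memoir and three companion papers. We give a short direct proof of the full theorem, over any field, using only textbook commutative algebra. We conjugate a Koszul differential by the exponential of a two-form and then take residues in one variable at a time.

## 1. Introduction

### The theorem

Let $k$ be a field, and put
$$R=k[x_1,\dots,x_d],\qquad T=k[T_1,\dots,T_n],\qquad S=R\otimes_kT,$$
with $\mathfrak m=(x_1,\dots,x_d)$ and $\mathfrak n=(T_1,\dots,T_n)$.

Let $I\subset R$ be a linearly presented Gorenstein ideal of height three, minimally generated by forms $g_1,\dots,g_n$ of the same degree. Let $\varphi$ be an alternating $n\times n$ matrix of linear forms presenting $g_1,\dots,g_n$. Such generators and such a matrix exist by [BE]. The matrix $\varphi$ is alternating of rank $n-1$, so $n$ is odd. The ideal $I$ *satisfies $G_d$* if $\mu(I_{\mathfrak p})\le\operatorname{ht}\mathfrak p$ for every prime $\mathfrak p\supseteq I$ of height less than $d$. Here $\mu$ is the minimal number of generators.

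The Rees algebra of $I$ is $S/\mathcal J$, where $\mathcal J$ is the kernel of the $R$-algebra map $S\to R[t]$, $T_i\mapsto g_it$. The ideal $\mathcal J$ is prime and contains no $x_a$ and no $T_i$. The variety $X$ parametrized by $g_1,\dots,g_n$ has ideal $I(X)=\mathcal J\cap T$.

Define $\ell_1,\dots,\ell_n\in S$ and the *Jacobian dual* $B$, a $d\times n$ matrix of linear forms in $T$, by
$$[\ell_1,\dots,\ell_n]=[T_1,\dots,T_n]\,\varphi=[x_1,\dots,x_d]\,B .$$
The symmetric algebra of $I$ is $S/\mathcal L$, where $\mathcal L=(\ell_1,\dots,\ell_n)\subseteq\mathcal J$. Let $I_d(B)\subseteq T$ be the ideal of $d\times d$ minors of $B$.

Finally, let $F\in S$ be the Pfaffian of the matrix obtained from
$$\begin{pmatrix}\varphi&-B^{\rm t}\\ B&0\end{pmatrix}$$
by deleting the last row and column. (A matrix of odd size has Pfaffian $0$.) Let $C(\varphi)\subseteq T$ be the ideal generated by the coefficients of $F$ as a polynomial in $x_1,\dots,x_d$.

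**Theorem** (Kustin–Polini–Ulrich [KPU1, Theorem 9.1]). *Assume that $I$ satisfies $G_d$. Then:*

(a) $\mathcal J=\mathcal L+I_d(B)S+C(\varphi)S$. *If $d$ is odd, then $C(\varphi)=0$, so $\mathcal J=\mathcal L+I_d(B)S$.*

(b) $I(X)=I_d(B)+C(\varphi)$.

(c) $\mathcal J=\mathcal L:_S\mathfrak m\mathfrak n$.

(d) $I(X)=I_d(B):_T\mathfrak n=I_d(B)^{\rm unm}$, *where the last ideal is the intersection of the primary components of $I_d(B)$ of least height.*

### Previous work

The case $n=d+1$ is due to Morey [Mo] and was extended by Johnson [J]. The only proof of the general theorem known to me is the original one in [KPU1]. It has four steps.

1. It proves $\mathcal J=\mathcal L+I(X)S$, using the complexes of the memoir [KU] and the bounds of [KPU2] on generator degrees of local cohomology.
2. It determines $\mathcal J$ up to radical, and with it the height of $I_d(B)$.
3. It uses the free resolutions built in [KPU3] to show that $I_d(B)+C(\varphi)$ is unmixed and to compute its multiplicity.
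4. It computes $\deg X$ using birationality, residual intersections and the Hilbert series of [KPU4], and finds the same number.

Later work treats related settings, such as nonlinear presentations with $n=d+1$ [CPU] and hypersurface base rings [W].

### What is new

The contribution of this paper is a new proof of all of (a)–(d). We take an arbitrary $f\in\mathcal J$ and decompose it directly into elements of $\mathcal L$, $I_d(B)S$ and $C(\varphi)S$.

None of the four steps above is used, and neither is any theorem on linkage or on ideals of linear type. There are no case distinctions on the characteristic, the parity of $d$, or the size of $n-d$. We do not reprove the supplementary results of [KPU1], such as the depth and Hilbert series of $T/I(X)$.

Apart from the long exact cohomology sequence, the proof uses the following standard facts; see [E, Chapters 10 and 17–19].

* **(F1)** The Koszul complex on $T_1,\dots,T_n$ is a free resolution of $k$ over $T$.
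* **(F2)** Let $A$ be a regular ring and $\lambda\in A^n$. If every prime containing the coordinates of $\lambda$ has height at least $h$, then the complex $(\bigwedge A^n,\ \lambda\wedge-)$ is exact at $\bigwedge^rA^n$ for all $r<h$.
* **(F3)** Over a regular ring, the associated primes of a finitely generated module of projective dimension at most $h$ have height at most $h$. This follows from the Auslander–Buchsbaum formula.
* **(F4)** If $\mathfrak P$ is a prime of $S$ and $\mathfrak p=\mathfrak P\cap R$ has residue field $\kappa$, then $\operatorname{ht}\mathfrak P=\operatorname{ht}\mathfrak p+\operatorname{ht}\big(\mathfrak P\,\kappa[T_1,\dots,T_n]\big)$.

### Sources of ideas

The encoding of $\varphi$ as a two-form and the description of $C(\varphi)$ by its divided powers appear in [KPU3]. So does, in essence, the complex $E_d\otimes\Lambda$ used below. The easy inclusions (5) are in [KPU1, KPU3].

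Exponentials of two-forms are a classical tool for Pfaffians; see for example [MQ]. The complex $P$ of Section 3 is an affine counterpart of a Koszul complex on $\mathbb P^{d-1}\times\mathbb P^{n-1}$ that is used in [Ta] for general $\varphi$. Section 4 is an explicit form of a standard local cohomology argument; compare [KPU2] and the Koszul–Čech connecting maps in [BH]. No result of these papers is assumed.

## 2. A twisted Koszul differential

Let $\Lambda=\bigoplus_r\Lambda^r$ be the exterior algebra over $S$ on $e_1,\dots,e_n$. Put $\mathbf e=e_1\cdots e_n$. For $v\in\Lambda$, let $\operatorname{top}(v)\in S$ be the coefficient of $\mathbf e$ in $v$.

Let $\partial$ be the Koszul differential, that is, the $S$-linear antiderivation with $\partial e_i=T_i$. Set
$$\omega=\sum_{i<j}\varphi_{ij}e_ie_j,\qquad \ell=\sum_j\ell_je_j,\qquad \beta_a=\sum_jB_{aj}e_j\quad(1\le a\le d).$$
By the definitions,
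$$\partial\omega=\ell=x_1\beta_1+\dots+x_d\beta_d .$$
Since $\partial\ell=0$ and $\partial\beta_a\in T$, comparing coefficients of $x_a$ gives $\partial\beta_a=0$.

The exponential of $\omega$ can be defined in every characteristic as
$$\Omega=\prod_{i<j}(1+\varphi_{ij}e_ie_j).$$
It is a central unit of $\Lambda$, with components in even degrees only. For $\eta=\varphi_{ij}e_ie_j$ we have $(\partial\eta)\eta=0$, so $\partial(1+\eta)=(\partial\eta)(1+\eta)$. The product rule then gives $\partial\Omega=\ell\,\Omega$.

Define an $S$-linear operator on $\Lambda$ by
$$Dv=\partial v-\ell v .$$
The identity $\partial\Omega=\ell\,\Omega$ says that $D$ is conjugate to $\partial$:
$$D(\Omega v)=\Omega\,\partial v. \tag{1}$$
In particular, $D^2=0$ and $D\Omega=0$.

Unadorned tensor products are over $R$. Let $\Lambda_T$ be the exterior algebra over $T$ on $e_1,\dots,e_n$. For any $R$-module $N$ we have $N\otimes\Lambda=N\otimes_k\Lambda_T$, and on this module
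$$D=1\otimes\partial-\sum_b x_b\otimes\beta_b, \tag{2}$$
where $\beta_b$ acts by left multiplication.

**Lemma 1.** *Let $N$ be an $R$-module, and let $z\in N\otimes\Lambda$ satisfy $Dz=0$. Then*
$$z=\xi\,\Omega+Dy\qquad\text{for some }\xi\in N,\ y\in N\otimes\Lambda.$$
*In particular, if $z\in\Lambda$ and $Dz=0$, then $\operatorname{top}(z)\in\mathcal L$.*

*Proof.* By (1), $\partial(\Omega^{-1}z)=0$. Tensoring the resolution (F1) with $N$ over $k$ shows that $\Omega^{-1}z=\xi+\partial y'$ with $\xi\in N$. By (1) again, $z=\xi\Omega+D(\Omega y')$.

Now let $N=R$. We have $\operatorname{top}(\Omega)=0$ because $n$ is odd, and $\operatorname{top}(Dy)=-\operatorname{top}(\ell y)\in\mathcal L$. ∎

We next express $I_d(B)$ and $C(\varphi)$ by top coefficients. The coefficients of $\beta_1\cdots\beta_d$ are the $d\times d$ minors of $B$, so
$$\operatorname{top}(\beta_1\cdots\beta_d\,\Lambda)\subseteq I_d(B)S. \tag{3}$$

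The Pfaffian of an alternating $m\times m$ matrix $A$ is the coefficient of $e_1\cdots e_m$ in $\prod_{i<j}(1+A_{ij}e_ie_j)$. This restates its definition as a signed sum over perfect matchings. For the matrix defining $F$, the product is $\Omega\prod_{a<d}(1+e_{n+a}\beta_a)$. Hence
$$F=\pm\operatorname{top}(\beta_1\cdots\beta_{d-1}\Omega).$$
Expand $\Omega=\sum_\alpha x^\alpha\Omega_\alpha$ in the monomials of $R$, where each $\Omega_\alpha\in\Lambda$ has coefficients in $k$. Then
$$C(\varphi)\ \text{ is generated by the elements }\ \operatorname{top}(\beta_1\cdots\beta_{d-1}\Omega_\alpha)\in T. \tag{4}$$

We also record two inclusions:
$$\mathfrak m\, I_d(B)\subseteq\mathcal L,\qquad \mathfrak n\, C(\varphi)\subseteq I_d(B). \tag{5}$$
The first is Cramer's rule. For the second, compute
$$\partial(\beta_1\cdots\beta_{d-1}\Omega)=\pm\,\beta_1\cdots\beta_{d-1}\,\ell\,\Omega=\pm\, x_d\,\beta_1\cdots\beta_d\,\Omega .$$
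The component of the left side in $\Lambda^{n-1}$ is $\pm F\,\partial\mathbf e$, whose coefficients are $\pm T_iF$. All coefficients of the right side lie in $I_d(B)S$. So $T_iF\in I_d(B)S$, and taking the coefficient of each $x^\alpha$ gives $T_i\,C(\varphi)\subseteq I_d(B)$.

## 3. Rees equations give torsion classes

For $c\in\mathbb Z$ put
$$P^c=\Lambda^c\oplus\Lambda^{c-2}\oplus\Lambda^{c-4}\oplus\cdots\ \subseteq\Lambda .$$
Then $P^c=0$ for $c<0$ and $D(P^c)\subseteq P^{c+1}$. So $(P,D)$ is a cochain complex of finite free $S$-modules.

For $f\in S$, the element $D(f\mathbf e)=f\,\partial\mathbf e$ is a cycle in $P^{n-1}$. It need not be a boundary in $P$, because $\mathbf e\notin P^{n-2}$. The next lemma is the only place where $G_d$ is used.

**Lemma 2.** *Assume that $I$ satisfies $G_d$, and let $1\le a\le d$.*

(i) $H^c(P)_{x_a}=0$ *for $c\le n-2$.*

(ii) *If $f\in\mathcal J$, then the class of $D(f\mathbf e)$ in $H^{n-1}(P)$ is killed by a power of $x_a$.*

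*Proof.* Let $\mathfrak P\supseteq\mathcal L$ be a prime of $S$ with $x_a\notin\mathfrak P$. We first show that
$$\operatorname{ht}\mathfrak P\ge n-1,\qquad\text{and}\qquad \operatorname{ht}\mathfrak P\ge n\ \text{ if } I\subseteq\mathfrak P. \tag{6}$$
Put $\mathfrak p=\mathfrak P\cap R$. Over the residue field of $\mathfrak p$, the matrix $\varphi$ has rank $n-\mu(I_{\mathfrak p})$, so that many of the linear forms $\ell_j$ are independent. By (F4),
$$\operatorname{ht}\mathfrak P\ge\operatorname{ht}\mathfrak p+n-\mu(I_{\mathfrak p}).$$
If $I\not\subseteq\mathfrak p$, then $\mu(I_{\mathfrak p})=1$. If $I\subseteq\mathfrak p$, let $\mathfrak q$ be the prime generated by the homogeneous elements of $\mathfrak p$. Then $I\subseteq\mathfrak q\subsetneq\mathfrak m$, and $\mathfrak q$ contains the same minors of $\varphi$ as $\mathfrak p$ does. So $G_d$ gives
$$\mu(I_{\mathfrak p})=\mu(I_{\mathfrak q})\le\operatorname{ht}\mathfrak q\le\operatorname{ht}\mathfrak p .$$
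This proves (6). For the rest of the proof, localize everything at $x_a$.

(i) Let $z\in P^c$ be a nonzero cycle with $c\le n-2$. Let $z_r\in\Lambda^r$ be its nonzero component of largest degree. The component of $Dz$ in degree $r+1$ is $-\ell z_r$, so $\ell z_r=0$. By (6) and (F2), $z_r=\ell v$ for some $v\in\Lambda^{r-1}\subseteq P^{c-1}$. The cycle $z+Dv$ has components only in degrees below $r$. By induction on $r$, the cycle $z$ is a boundary.

(ii) By (i), the module $M=P^{n-1}/DP^{n-2}$ has the free resolution $0\to P^0\to\dots\to P^{n-1}$. By (F3), its associated primes have height at most $n-1$.

Write $[f]$ for the image of $D(f\mathbf e)$ in $M$. This is $S$-linear in $f$. If $f\in\mathcal L$, then $f\mathbf e=\ell y$ with $y\in\Lambda^{n-1}$, and
$$D(f\mathbf e)=D(\partial y-Dy)=D(\partial y)\in DP^{n-2}.$$
So $[f]=0$ for $f\in\mathcal L$.

Now let $f\in\mathcal J$. After inverting $g_i$, the ideal $I$ becomes the unit ideal, whose symmetric and Rees algebras agree. Hence a power of each $g_i$ multiplies $f$ into $\mathcal L$. It follows that $[f]$ is killed by $\mathcal L$ and by a power of each $g_i$.

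If $[f]\neq0$, an associated prime of the submodule it generates would contain $\mathcal L$ and $I$. That prime would have height at least $n$ by (6), which is impossible. So $[f]=0$, which is assertion (ii). ∎

## 4. Torsion classes are residues

Define $R$-modules $E_0=R$ and $E_a=(E_{a-1})_{x_a}/E_{a-1}$ for $1\le a\le d$. A $k$-basis of $E_a$ consists of the Laurent monomials with negative exponents in $x_1,\dots,x_a$ and nonnegative exponents in the other variables. There are exact sequences
$$0\to E_{a-1}\to(E_{a-1})_{x_a}\to E_a\to0. \tag{7}$$

We use two $k$-linear maps:

* the section $\sigma_a:E_a\to(E_{a-1})_{x_a}$, which sends each basis monomial to itself;
* the residue $\operatorname{res}_a:E_a\to E_{a-1}$, which takes the coefficient of $x_a^{-1}$.

Checking on monomials gives
$$x_a\sigma_a-\sigma_ax_a=\operatorname{res}_a,\qquad x_b\sigma_a-\sigma_ax_b=0\quad(b\ne a).$$
Let $\sigma_a$ act on the first factor of $E_a\otimes\Lambda=E_a\otimes_k\Lambda_T$. By (2),
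$$\rho_a:=\sigma_aD-D\sigma_a=\operatorname{res}_a\otimes\,\beta_a\ :\ E_a\otimes\Lambda\longrightarrow E_{a-1}\otimes\Lambda. \tag{8}$$
Since $D^2=0$, we have $D\rho_a=-\rho_aD$.

Tensoring (7) with $P$ gives a short exact sequence of complexes. Its connecting homomorphism sends the class of a cycle $z$ to the class of $D\sigma_az=-\rho_az$. So $\rho_a$ induces the connecting homomorphism up to sign. In particular, it is $S$-linear on cohomology.

For an $S$-module $H$, let $\Gamma_aH$ be the submodule of elements killed by a power of each of $x_1,\dots,x_a$. Thus $\Gamma_0H=H$.

**Lemma 3.** *Assume that $I$ satisfies $G_d$. For $0\le a\le d$ and $c\le n-1$, the map $\rho_1\cdots\rho_a$ induces an isomorphism*
$$H^{c-a}(E_a\otimes P)\ \xrightarrow{\ \sim\ }\ \Gamma_aH^c(P).$$

*Proof.* We use induction on $a$, the case $a=0$ being trivial. Take the long exact sequence of (7) tensored with $P$. By exactness of localization and the inductive hypothesis for $c-1$ and $c$, it reads
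$$\big(\Gamma_{a-1}H^{c-1}(P)\big)_{x_a}\to H^{c-a}(E_a\otimes P)\xrightarrow{\ \rho_1\cdots\rho_a\ }\Gamma_{a-1}H^c(P)\to\big(\Gamma_{a-1}H^c(P)\big)_{x_a}.$$
The first term is zero by Lemma 2(i). The kernel of the last map is $\Gamma_aH^c(P)$. ∎

## 5. Proof of the theorem

Put $\mathcal K=\mathcal L+I_d(B)S+C(\varphi)S$. We have
$$\mathcal K\subseteq\mathcal L:_S\mathfrak m\mathfrak n\subseteq\mathcal J. \tag{9}$$
The first inclusion follows from (5). The second holds because $\mathcal J$ is a prime containing $\mathcal L$ but not $x_1T_1$.

**The inclusion $\mathcal J\subseteq\mathcal K$.** Let $f\in\mathcal J$. By Lemma 2(ii), the class of $D(f\mathbf e)$ lies in $\Gamma_dH^{n-1}(P)$. By Lemma 3,
$$D(f\mathbf e)=Dv+\rho_1\cdots\rho_d\,z \tag{10}$$
for some $v\in P^{n-2}$ and some $z\in E_d\otimes P^{n-1-d}\subseteq E_d\otimes\Lambda$ with $Dz=0$. By Lemma 1,
$$z=\xi\,\Omega+Dy\qquad\text{with }\xi\in E_d,\ y\in E_d\otimes\Lambda .$$

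Consider the difference of two lifts of $\xi\Omega$ to $(E_{d-1})_{x_d}\otimes\Lambda$:
$$u=\sigma_d(\xi)\,\Omega-\sigma_d(\xi\,\Omega)=\sum_\alpha u_\alpha\otimes\Omega_\alpha,\qquad u_\alpha=x^\alpha\sigma_d(\xi)-\sigma_d(x^\alpha\xi).$$
Each $u_\alpha$ maps to zero in $E_d$, so it lies in $E_{d-1}$. Since $D\Omega=0$, formula (8) gives
$$Du=-D\sigma_d(\xi\,\Omega)=\rho_d(\xi\,\Omega).$$
Therefore
$$\rho_1\cdots\rho_d\,z=\rho_1\cdots\rho_{d-1}Du+\rho_1\cdots\rho_dDy .$$
Substitute this into (10) and move $D$ to the left, using $D\rho_a=-\rho_aD$. We find that $D$ kills the element
$$w=f\mathbf e-v-(-1)^d\rho_1\cdots\rho_d\,y+(-1)^d\rho_1\cdots\rho_{d-1}u\ \in\ \Lambda .$$
Now take top coefficients.

* By Lemma 1, $\operatorname{top}(w)\in\mathcal L$.
* Since $v\in P^{n-2}$, we have $\operatorname{top}(v)=0$.
* By (8), $\rho_1\cdots\rho_d\,y$ lies in $\beta_1\cdots\beta_d\,\Lambda$. Its top coefficient lies in $I_d(B)S$ by (3).
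* By (8), $\rho_1\cdots\rho_{d-1}u=\sum_\alpha r_\alpha\,\beta_1\cdots\beta_{d-1}\Omega_\alpha$, where $r_\alpha=\operatorname{res}_1\cdots\operatorname{res}_{d-1}(u_\alpha)\in R$. Its top coefficient lies in $C(\varphi)S$ by (4).

Hence $f\in\mathcal K$.

**Parts (a) and (c).** We have shown that both inclusions in (9) are equalities. If $d$ is odd, then $F$ is the Pfaffian of a matrix of odd size $n+d-1$, so $C(\varphi)=0$.

**Part (b).** By (a), $I_d(B)+C(\varphi)\subseteq\mathcal J\cap T=I(X)$. Conversely, setting $x_1=\dots=x_d=0$ fixes $T$ and kills $\mathcal L$. By (a) it maps $\mathcal J$ into $I_d(B)+C(\varphi)$, so this ideal contains $\mathcal J\cap T$.

**Part (d).** By (b) and (5),
$$\mathfrak n\,I(X)\subseteq I_d(B)\subseteq I(X).$$
Since $I(X)$ is a prime not containing $T_1$, it follows that $I(X)=I_d(B):_T\mathfrak n$. It also follows that $I_d(B)$ and $I(X)$ agree after localizing at $I(X)$. Finally, $I(X)\subseteq\mathfrak n$ gives $I(X)^2\subseteq I_d(B)$, so $I(X)$ is the only minimal prime of $I_d(B)$. Hence $I_d(B)^{\rm unm}=I(X)$. ∎
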